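\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathcal{C}}

\title{A free boundary problem on arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-phase free boundary problem on the $n$-dimensional cone over an arbitrary closed Riemannian manifold, $n\geq3$. We prove that the free boundary of every minimizer avoids the vertex if the first nonzero eigenvalue of the link is at least $2n(n-1)$, and that this constant is optimal in every dimension. We also prove that every link, once sufficiently dilated, admits a minimizer whose free boundary passes through the vertex. No symmetry or curvature condition is assumed. As a consequence, and in contrast with dimension two, there are nonpositively curved cones of arbitrarily large volume whose vertex is always avoided.
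\end{abstract}

\maketitle

\section{Introduction}

Nonnegative minimizers of the functional
\begin{equation}\label{e:J}
J(v,U):=\int_U|\nabla v|^2+\chi_{\{v>0\}}
\end{equation}
solve the one-phase problem of Alt and Caffarelli \cite{ac81},
\[
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }\partial\{u>0\}.
\]
When the ambient space has an isolated singularity, or the coefficients have an isolated discontinuity, the first regularity question is whether the free boundary $\partial\{u>0\}$ can reach that point at all. The model for such a point is the vertex $0$ of a cone
\[
\C=\C(\Sigma):=\big((0,\infty)\times\Sigma,\ dr^2+r^2\gamma\big)\cup\{0\}.
\]
Here the link $(\Sigma,\gamma)$ is a smooth, closed, connected Riemannian manifold of dimension $n-1$. We say that the free boundary \emph{passes through the vertex} if $0$ is an accumulation point of both $\{u>0\}$ and $\{u=0\}$.

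\subsection{Connection to minimal surfaces}
In $\R^n$ the theory parallels that of area-minimizing hypersurfaces. Blow-ups are homogeneous \cite{w99}, and singular ones are excluded by the second variation. This was done for $n=3$ in \cite{cjk04}, for $n=4$ in \cite{js15}, and for $n=5,6$ in the recent preprint \cite{o26}. A singular minimizer exists for $n=7$ \cite{dj09}. For singular ambient spaces, Morgan \cite{m02} determined when a plane through the vertex of a right circular cone minimizes area.

\subsection{The free boundary problem on cones}
Allen and Chang Lara \cite{acl15} settled the case $n=2$: a minimizing free boundary can pass through the vertex exactly when the link has length at least $2\pi$. Allen \cite{a17} treated the three-dimensional cones $\{x_4=c|(x_1,x_2,x_3)|\}$. He showed that the vertex is avoided for large $c$, and that it can be reached for small $c>0$. The second range was made explicit in \cite{abgz}. On spaces with Ricci curvature bounds, the dimension of the singular set is estimated in \cite{czz,w26}.

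The avoidance theorem in \cite{a17} rests on a classification of stable homogeneous solutions. That classification uses the symmetry of the link and the Gauss--Bonnet formula, and nothing like it is available for a general link. We show that no classification is needed.

\subsection{Main Results}
Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $\Sigma$, and define $\beta_j\geq0$ by
\[
\beta_j(\beta_j+n-2)=\lambda_j .
\]
Thus $\beta_1$ is the least positive degree of a homogeneous harmonic function on $\C$. We assume $n\geq3$ throughout.

\begin{theorem}\label{t:avoid}
If $\lambda_1\geq 2n(n-1)$, or equivalently $\beta_1\geq n$, then no minimizer of \eqref{e:J} on $\C(\Sigma)$ has a free boundary that passes through the vertex.
\end{theorem}

For $n=2$ the result of \cite{acl15} says that the threshold is $\beta_1=1$. From dimension three on, the threshold is exactly $n$.

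\begin{theorem}\label{t:sharp}
Let $1<\beta<n$. There are smooth metrics $\gamma_\delta$ on $S^{n-1}$, with $\beta_1\to\beta$ and with diameter and volume tending to $0$ as $\delta\to0$, such that each cone $\C(S^{n-1},\gamma_\delta)$ carries a $1$-homogeneous global minimizer whose free boundary passes through the vertex.
\end{theorem}

Theorem \ref{t:avoid} applies to every link once it is made small enough. The next theorem gives the opposite behavior for every link once it is made large enough. So the two regimes found in \cite{acl15,a17} occur for all links and in all dimensions.

\begin{theorem}\label{t:large}
For every $(\Sigma,\gamma)$ there is $t_0$ such that, for all $t\geq t_0$, the cone $\C(\Sigma,t^2\gamma)$ carries a $1$-homogeneous global minimizer whose free boundary passes through the vertex.
\end{theorem}

In dimension two the condition of \cite{acl15} can be read as a bound on the size of the link, or as nonpositive curvature of the cone. Neither reading extends. Theorem \ref{t:sharp} shows that tiny links may allow passage, and in the other direction we have the following.

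\begin{corollary}\label{c:cat}
There are $n$-dimensional {\rm CAT(0)} cones, with links of arbitrarily large volume, whose vertex is avoided by every minimizing free boundary.
\end{corollary}

Theorem \ref{t:avoid} also applies to discontinuous coefficients that are only asymptotically conical, along a single sequence of scales.

\begin{corollary}\label{c:meas}
Let $G$ be a bounded, measurable, uniformly elliptic metric on $B_1\subset\R^n$. Suppose that for some $r_k\to0$ the matrices $G(r_kx)$ converge a.e.\ to the metric of a cone $\C(S^{n-1},\gamma)$ with $\lambda_1\geq2n(n-1)$. Then $0\notin\partial\{u>0\}$ for every minimizer $u$ of \eqref{e:J} in the metric $G$.
\end{corollary}

Our results do not decide each individual link with $\beta_1<n$. In particular they do not locate the exact threshold among right circular cones. For those, $\lambda_1=(n-1)(1+c^2)$, and Theorem \ref{t:avoid} gives avoidance whenever $c^2\geq 2n-1$.

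\subsection{Outline and Notation}
Section \ref{s:prelim} rewrites the energy in logarithmic coordinates and reduces the problem to homogeneous minimizers. Section \ref{s:spectral} proves Theorem \ref{t:avoid} and its corollaries. The examples of Theorem \ref{t:sharp} are built in Section \ref{s:dumbbell} and shown to minimize in Section \ref{s:min}. Theorem \ref{t:large} is proved in Section \ref{s:large} and the Appendix.
\begin{itemize}
\item $m:=n-1$, and $\C_R:=\{r<R\}$.
\item $H^1(\C_R)$ means $H^1(\C_R\setminus\{0\})$. A minimizer is nonnegative and minimizes $J$ among functions with the same trace on $\partial\C_R$. It is global if it does so for every $R$.
\item $\|\cdot\|$ and $\|\cdot\|_E$ are the norms of $L^2(\Sigma)$ and $L^2(E)$.
\item $g_j$ are the coefficients of $g$ in an orthonormal basis of eigenfunctions of $\Sigma$.
\item For $g\in H^1(\Sigma)$ we set
\[
D(g):=\|\nabla g\|^2,\qquad Q(g):=D(g)-m\|g\|^2,\qquad V(g):=Q(g)+|\{g>0\}|.
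\]
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Away from the vertex we use the standard local theory; see \cite{ac81,v23}, and \cite{gs96} for lower order terms.

\begin{proposition}\label{p:local}
Let $v\geq0$ minimize $\int|\nabla v|^2+\chi_{\{v>0\}}+P(y,v)$ in a ball $B_\varrho(x)$ of a smooth Riemannian manifold. Assume that $P$ is Lipschitz and that $\varrho|\partial_vP|$ is small on the range of $v$. Then $v$ is locally Lipschitz and, with constants depending only on the geometry of the ball rescaled to unit radius:
\begin{itemize}
\item[(i)] $|\nabla v|\leq C(1+v/\varrho)$ in $B_{\varrho/2}(x)$;
\item[(ii)] if $v(x)>0$, then $\sup_{B_\varrho(x)}v\geq c\varrho$;
\item[(iii)] if $\phi\in C^2$ vanishes at $y\in\partial\{v>0\}$, then $\phi\leq v$ near $y$ implies $|\nabla\phi(y)|\leq1$, and $\phi_+\geq v$ near $y$ implies $|\nabla\phi(y)|\geq1$.
\end{itemize}
\end{proposition}

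For $0\le v\in H^1(\C_1)$ write $v=r\,w(s)$, where $s=-\log r$ and $w(s)$ is a function on $\Sigma$. The Weiss energy \cite{w99} is
\[
W(v,s):=e^{ns}J(v,\C_{e^{-s}})-\|w(s)\|^2 .
\]
Since $n\geq3$, Hardy's inequality gives $v/r\in L^2$. We have $v_r=w-\dot w$, and one integration by parts yields
\begin{equation}\label{e:log}
e^{-n\tau}W(v,\tau)=\int_\tau^\infty e^{-ns}\big(\|\dot w\|^2+V(w)\big)\,ds .
\end{equation}
In particular $W\equiv V(f)/n$ for a homogeneous function $u=rf$. If $v=u$ on $\partial\C_1$, then for every $\tau\geq0$
\begin{equation}\label{e:split}
\begin{aligned}
J(v,\C_1)-J(u,\C_1)={}&\int_0^\tau e^{-ns}\big(\|\dot w\|^2+V(w)-V(f)\big)\,ds\\
&+e^{-n\tau}\Big(W(v,\tau)-\frac{V(f)}n\Big).
\end{aligned}
\end{equation}
The harmonic extension of $g$ to $\C_1$ has Dirichlet energy $\sum\beta_jg_j^2$. Hence, with $g=w(\tau)$,
\begin{equation}\label{e:harm}
W(v,\tau)\geq\sum_{j\geq0}(\beta_j-1)g_j^2+e^{n\tau}|\{v>0\}\cap\C_{e^{-\tau}}|,
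\end{equation}
with equality if $v$ is harmonic in $\C_{e^{-\tau}}$.

We need Hardy's inequality with its boundary term.

\begin{lemma}\label{l:hardy}
If $E\subset\Sigma$, $\varphi\in H^1((0,\tau);L^2(E))$, $\varphi(0)=0$ and $\kappa>0$, then
\[
\int_0^\tau e^{-ns}\big(\|\dot\varphi\|_E^2-\kappa(n-\kappa)\|\varphi\|_E^2\big)\,ds\geq\kappa e^{-n\tau}\|\varphi(\tau)\|_E^2 .
\]
\end{lemma}

\begin{proof}
The difference of the two sides is $\int_0^\tau e^{-ns}\|\dot\varphi-\kappa\varphi\|_E^2\,ds$.
\end{proof}

\begin{proposition}\label{p:blowup}
If the free boundary of a minimizer $u$ passes through the vertex, then $\C$ carries a global minimizer $rf$ with $f$ Lipschitz and $f\not\equiv0$.
\end{proposition}

\begin{proof}
Let $A(r)$ be the mean of $u$ on $\partial\C_r$, and let $h$ be the harmonic replacement of $u$ in $\C_r$. Minimality gives $\int_{\C_r}|\nabla(u-h)|^2\leq|\C_r|$. The spherical means of $h$ are constant, so $\int_0^rA'(t)^2t^m\,dt\leq r^n/n$. Summing over dyadic intervals, we find that $A(0+)$ exists and $|A(r)-A(0+)|\leq Cr$.

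By Proposition \ref{p:local}(i) and the connectedness of $\Sigma$,
\[
\max_{\partial\C_r}u\leq C\big(r+\min_{\partial\C_r}u\big).
\]
Zeros of $u$ accumulate at $0$, so $A(0+)=0$. Therefore $u\leq Cr$ and $|\nabla u|\leq C$ near the vertex. Moreover $u$ cannot vanish on a whole sphere $\partial\C_r$, since it would then vanish in $\C_r$. By (ii), $\sup_{\C_r}u\geq cr$.

Comparison with the homogeneous extension of the trace gives $nW(u,s)\leq V(w(s))$. By \eqref{e:log},
\[
\partial_sW=nW-\|\dot w\|^2-V(w)\leq-\|\dot w\|^2 .
\]
As $W$ is bounded, $\int^\infty\|\dot w\|^2<\infty$. A subsequence of the rescalings $u(r_kx)/r_k$, $r_k\to0$, thus converges locally uniformly to a nonzero $1$-homogeneous function. It is a global minimizer by the usual compactness argument \cite{ac81,v23}.
\end{proof}

\section{A Spectral Inequality}\label{s:spectral}

We test a homogeneous minimizer with two large perturbations. One removes the positivity set near the vertex, and the other removes the zero set. The first shows that $f$ cannot be too small, and the second that it cannot be too large. Computing Weiss energies of harmonic extensions mode by mode is familiar from epiperimetric inequalities \cite{sv19}.

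\begin{proposition}\label{p:key}
If $rf\not\equiv0$ is a global minimizer on $\C(\Sigma)$, then
\begin{equation}\label{e:key}
\sum_{j\geq1}(n-\beta_j)(\beta_j+n-1)f_j^2>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega=\{f>0\}$, $Z=\Sigma\setminus\Omega$ and $N=\|f\|^2$. Since $-\Delta f=mf$ in $\Omega$,
\begin{equation}\label{e:mean}
\sum_j\lambda_jf_j^2=mN .
\end{equation}
Hence $V(cf)=|\Omega|$ for every $c>0$. Put $B=N^{-1}\sum\beta_jf_j^2$. The degree $\beta$ is a concave function of $\lambda$ and equals $1$ at $\lambda=m$, so $B\leq1$.

Fix $c\geq0$ and $\tau>0$. Define a competitor by
\[
w(s)=\Big(1+(c-1)\frac{e^{ns}-1}{e^{n\tau}-1}\Big)f\qquad(0\leq s\leq\tau),
\]
extended harmonically to $\C_{e^{-\tau}}$. The integral in \eqref{e:split} equals $n(c-1)^2N/(e^{n\tau}-1)$. Multiply \eqref{e:split} by $e^{n\tau}$, use the equality case of \eqref{e:harm}, and let $\tau\to\infty$. Minimality gives
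\[
n(c-1)^2N-c^2(1-B)N+\frac{|\Sigma|\chi_{\{c>0\}}-|\Omega|}{n}\geq0 .
\]
The choices $c=0$ and $c=n/(m+B)$ yield
\begin{equation}\label{e:two}
|\Omega|\leq n^2N,\qquad |Z|\geq n^2N\,\frac{1-B}{m+B}.
\end{equation}
Eliminating $N$, we obtain $n|Z|\geq(1-B)|\Sigma|$.

By the Cauchy--Schwarz inequality, $f_0^2=|\Sigma|^{-1}(\int_\Omega f)^2<N|\Omega|/|\Sigma|$. The inequality is strict because $f$ is not constant on $\Omega$. Therefore
\[
n\sum_{j\geq1}f_j^2>\frac{nN|Z|}{|\Sigma|}\geq N-\sum_{j\geq1}\beta_jf_j^2 .
\]
With \eqref{e:mean} this reads $\sum_{j\geq1}\big(m(n+\beta_j)-\lambda_j\big)f_j^2>0$. Finally,
\[
m(n+\beta_j)-\lambda_j=(n-\beta_j)(\beta_j+n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:avoid}]
If $\beta_1\geq n$, no term in \eqref{e:key} is positive. Now apply Proposition \ref{p:blowup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cat}]
Congruence covers of a closed arithmetic hyperbolic $m$-manifold defined by a quadratic form give manifolds $\Sigma_i$ with $\inf_i\lambda_1(\Sigma_i)>0$ \cite{bs91}, whose injectivity radii and volumes tend to infinity. Shrink them all by one fixed factor so that $\lambda_1\geq2n(n-1)$. For large $i$ the curvature is negative and the injectivity radius exceeds $\pi$. Then $\Sigma_i$ is CAT(1) and its cone is CAT(0) \cite[Chapters II.3, II.4]{bh99}. Theorem \ref{t:avoid} applies.
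\end{proof}

\begin{proof}[Proof of Corollary \ref{c:meas}]
For measurable coefficients, minimizers satisfy scale-invariant H\"older estimates, and $cr\leq\sup_{B_r}u\leq Cr$ if $0\in\partial\{u>0\}$; see \cite{pt16} and \cite[Proposition 2.1]{a17}. A subsequence of $u(r_kx)/r_k$ would then converge locally uniformly to a minimizer $u_0$ on the cone with the same growth. If $u_0$ were positive in a punctured neighborhood of $0$, it would be harmonic there with constant spherical means, which contradicts $u_0\leq Cr$. So its free boundary passes through the vertex, contrary to Theorem \ref{t:avoid}.
\end{proof}

\section{The Dumbbell Solution}\label{s:dumbbell}

Near equality in Proposition \ref{p:key} requires $f$ to be almost a multiple of $\chi_\Omega$, and almost a combination of the first two eigenfunctions. This suggests a dumbbell with very small bulbs, a variant of the classical example in \cite{c70}.

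Fix $1<\beta<n$. Choose $X$ such that
\begin{equation}\label{e:X}
1<nX<\frac{m}{\beta-1}.
\end{equation}
This is the only place where $\beta<n$ is used. The two inequalities correspond to the two in \eqref{e:two}. Set
\begin{equation}\label{e:ab}
a=\frac1{mX},\qquad b=\frac{ma}{(\beta-1)(\beta+m)},\qquad\text{so that}\quad\frac{a+b}{abX}=\beta(\beta+n-2).
\end{equation}
In this section and the next, $C$ depends only on $n,\beta,X$, and $\delta>0$ is small.

We use a rotationally symmetric metric on $S^m$,
\[
\gamma_\delta=d\theta^2+\psi(\theta)^2\gamma_{S^{m-1}},\qquad \psi=\eta\rho^{1/(m-1)},\qquad\theta_-<\theta<\theta_+ .
\]
After dividing all integrals by a constant, the measure for functions of $\theta$ is $\rho\,d\theta$. Put $\Omega=\{\theta<0\}$ and $Z=\{\theta\geq0\}$. Let
\[
\theta_1=-\delta\log(1+X/\delta),\qquad\theta_2=\theta_1-\delta .
\]
Choose $\rho$ smooth and positive on $[\theta_2,\delta]$, and constant near both endpoints, as follows.
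\begin{itemize}
\item On the \emph{neck} $[\theta_1,0]$, $\rho=e^{\theta/\delta}$. There $\int\rho^{-1}=X$ and $\int\rho\leq\delta$.
\item On the \emph{right bulb} $[0,\delta]$, $\rho\geq e^{\theta/\delta}$ and $\int\rho=b$.
\item On the \emph{left bulb} $[\theta_2,\theta_1]$, $\int\rho^{-1}\leq\delta$ and $\int\rho=a'$. By adding multiples of a bump function we let $a'$ range over $[a/2,2a]$.
\end{itemize}
Now take $\eta$ so small that $\psi\leq\delta$, and close each end smoothly with a convex \emph{cap} of length comparable to the value of $\psi$ at that end. For small $\eta$, each cap has length and measure at most $\delta$, and $\rho$ is monotone on it. The diameter and the unnormalized volume tend to $0$ with $\delta$.

For $\varphi=\varphi(\theta)$ we have $|\varphi(\theta)-\varphi(\theta')|^2\leq D(\varphi)\,|\int_\theta^{\theta'}\rho^{-1}|$. Integrating this over each piece, and using the monotonicity of $\rho$ on the caps, gives
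\begin{equation}\label{e:step}
\|\varphi-\varphi(\theta_1)\|_\Omega^2+\|\varphi-\varphi(0)\|_Z^2\leq C\delta D(\varphi).
\end{equation}
Also $|\varphi(\theta_1)-\varphi(0)|^2\leq XD(\varphi)$, with equality if $\varphi'=1/\rho$ on the neck and $\varphi'=0$ elsewhere. So the first Dirichlet eigenvalue $\lambda$ of $\Omega$ satisfies $\lambda^{-1/2}=\sqrt{a'X}+O(\sqrt\delta)$. By continuity we can fix $a'$ so that $\lambda=m$. Then
\[
|\Omega|\to a,\qquad|Z|\to b\qquad\text{as }\delta\to0 .
\]
In the same way, the first nonzero eigenvalue of $\Sigma$ among functions of $\theta$ tends to $(a+b)/(abX)$. Eigenfunctions with a nonconstant factor on $S^{m-1}$ have eigenvalue at least $\delta^{-2}$. By \eqref{e:ab}, $\beta_1\to\beta$.

Let $f=f(\theta)$ be the first Dirichlet eigenfunction of $\Omega$, normalized by $f'(0-)=-1$ and extended by zero. Then $V(f)=|\Omega|$, and
\begin{equation}\label{e:flux}
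-\rho f'(\theta)=m\int_{\theta_-}^\theta f\rho\leq m\int_\Omega f\rho=1\qquad(\theta<0).
\end{equation}
It follows first that $f$ is decreasing and $f\leq X+C\delta$, and then that $-\rho f'\geq1-C\delta$ on the neck. Hence $f=X+O(\delta)$ for $\theta\leq\theta_1$, and $\|f\|^2\to aX^2$. Our candidate is $u=rf$.

\section{Minimality of the Dumbbell Solution}\label{s:min}

The next two lemmas show that $V$ cannot drop appreciably below $V(f)$ until the left bulb is emptied or the right bulb is filled. In both, $w\in H^1(\Sigma)$ is a function of $\theta$, $\e>0$ is given, and $\delta$ is small depending on $\e$.

\begin{lemma}\label{l:below}
If $0\leq w\leq f$ and $\|w\|\geq\e$, then $V(w)\geq V(f)-\e\|w-f\|^2$.
\end{lemma}

\begin{proof}
We may assume $V(w)\leq V(f)$, so that $D(w)\leq C$. By \eqref{e:step}, $w\geq c_0$ on the left bulb for some $c_0=c_0(\e)>0$.

We first remove zeros in the left cap. Suppose $\theta_*$ is the largest one. Let $\zeta=w/f$, and on the cap replace $\zeta$ by $\max\{\zeta,\zeta(\theta_2)\}$. Since $Q(w)=\int f^2\zeta'^2\rho$, this lowers $Q$ by at least $c_0^2\rho(\theta_*)/\delta$. It raises $|\{w>0\}|$ by at most $\delta\rho(\theta_*)$. Neither $V(w)$ nor $\|w-f\|$ increases, so we may assume that $w>0$ for $\theta\leq\theta_1$.

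Let $\theta_0\in(\theta_1,0]$ be the first zero of $w$, and set
\[
w_0=w\chi_{\{\theta<\theta_0\}},\quad c=m\int w_0\rho,\quad k=f(\theta_0),\quad z=\int_{\theta_0}^0\rho .
\]
Then $mac_0/2\leq c\leq1$. The function $h=\min\{f,k\}$ equals $k$ on the support of $w_0$, and $Q(h)\leq D(h)\leq k$ by \eqref{e:flux}. Since $Q\geq0$ on $H^1_0(\Omega)$, we have $Q(w)\geq Q(w_0)$ and
\[
0\leq Q(w_0+ch)\leq Q(w_0)-2kc^2+kc^2 .
\]
By \eqref{e:flux} again, $-\rho f'\geq c$ on $[\theta_0,0]$. Thus
\[
k\geq c\int_{\theta_0}^0\rho^{-1}=\frac{cz}{1-z/\delta}\geq c\Big(z+\frac{z^2}\delta\Big).
\]
Finally $1-c=m\int(f-w_0)\rho\leq C(\|w-f\|+z)$. Altogether
\[
V(w)-V(f)\geq kc^2-z\geq\frac{c^3z^2}\delta-Cz\big(\|w-f\|+z\big)\geq-\e\|w-f\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:above}
If $w\geq f$ and $w$ has a zero in $[0,\delta]$, then
\[
V(w)\geq V(f)-\e\|w-f\|_\Omega^2+\e^{-1}\|w\|_Z^2 .
\]
\end{lemma}

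\begin{proof}
Let $\varphi=w-f$, let $\ell$ be the first zero of $w$ in $[0,\delta]$, and put $k=\varphi(0)$ and $K=\max_{[0,\ell]}\varphi$. Integrating by parts,
\[
V(w)-V(f)=Q(\varphi)-2k+|Z\cap\{\varphi>0\}| .
\]
We estimate three regions. On $\Omega$ we have $\varphi-k\in H^1_0(\Omega)$, so
\[
\int_\Omega\varphi'^2\rho\geq m\|\varphi-k\|_\Omega^2\geq(m-\e)\|\varphi\|_\Omega^2-CK^2/\e .
\]
On $\{\theta>\ell\}$, the proof of \eqref{e:step} gives $\int\varphi^2\rho\leq C\delta\int\varphi'^2\rho$. On $[0,\ell]$ we have $\int\varphi^2\rho\leq bK^2$ and $\rho\geq1+\theta/\delta$, whence
\[
\int_0^\ell(\varphi'^2+1)\rho\,d\theta-2k\geq S:=\int_0^\ell(\varphi'+1)^2d\theta+\frac{\ell^2}{2\delta}.
\]
Adding these estimates, for small $\delta$,
\[
V(w)-V(f)+\e\|\varphi\|_\Omega^2-\e^{-1}\|\varphi\|_Z^2\geq S-C(1+\e^{-1})K^2 .
\]
Since $K\leq\ell+\int_0^\ell|\varphi'+1|\leq3\sqrt{\delta S}$, the right side is nonnegative.
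\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
By scaling it suffices to show that $u=rf$ minimizes $J=J(\cdot,\C_1)$. Suppose it does not. Because
\begin{equation}\label{e:lattice}
J(\max\{v_1,v_2\})+J(\min\{v_1,v_2\})=J(v_1)+J(v_2),
\end{equation}
there is a strictly better competitor in one of the classes $\{0\leq v\leq u\}$ and $\{v\geq u\}$. We extend competitors by $u$ outside $\C_1$. The minimizers of $J$ in either class form a weakly compact lattice, by \eqref{e:lattice}. Let $v=rw(s)$ be the largest minimizer in a class where $J(v)<J(u)$. Being unique, it is rotationally symmetric.

For small $\e$ define $\kappa\in(n/2,n)$ and $\kappa'>n$ by
\[
\kappa(n-\kappa)=\e,\qquad\kappa'(\kappa'-n)=\e^{-1}.
\]
Thus $\kappa\to n$ and $\kappa'\to\infty$ as $\e\to0$. Below we take $\e$ small, and then $\delta$ small.

\smallskip
\emph{Case 1: $v\leq u$.} Let $\tau$ be the first time at which $\|w\|=\e$. For $s<\tau$, Lemma \ref{l:below} applies. If $\tau=\infty$, then \eqref{e:split} and Lemma \ref{l:hardy} give $J(v)\geq J(u)$. Otherwise, together with \eqref{e:harm}, they give
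\[
e^{n\tau}\big(J(v)-J(u)\big)\geq\kappa(\|f\|-\e)^2-\e^2-\frac{|\Omega|}n .
\]
As $\delta\to0$ and then $\e\to0$, the right side tends to $a(n^2X^2-1)/n$. This is positive by \eqref{e:X}, a contradiction.

\smallskip
\emph{Case 2: $v\geq u$.} We claim that $w(s)$ is nondecreasing in $s$. For $\sigma<1$, the function $v_\sigma(x)=\sigma v(x/\sigma)$ minimizes $J$ among functions that lie above $u$ and equal $u$ outside $\C_\sigma$. Hence $J(\min\{v,v_\sigma\})\geq J(v_\sigma)$. By \eqref{e:lattice}, $\max\{v,v_\sigma\}$ is a minimizer in our class. So $v_\sigma\leq v$, which proves the claim.

It follows that there is $\tau\in[0,\infty]$ such that $w(s)$ has a zero in $[0,\delta]$ for a.e.\ $s<\tau$, and is positive on $[0,\delta]$ for a.e.\ $s>\tau$. For $s<\tau$ we use Lemma \ref{l:above}, and apply Lemma \ref{l:hardy} with $\kappa$ on $\Omega$ and with $\kappa'$ on $Z$. If $\tau=\infty$, this gives $J(v)\geq J(u)$.

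If $\tau<\infty$, then $|\{w(s)>0\}|\geq|\Sigma|-\delta$ for $s>\tau$. Let $g=w(\tau)$, with mean $\bar g$. From \eqref{e:split} and \eqref{e:harm},
\[
e^{n\tau}\big(J(v)-J(u)\big)\geq\kappa\|g-f\|_\Omega^2+\kappa'\|g\|_Z^2+\beta_1\|g-\bar g\|^2-\|g\|^2+\frac{|Z|-\delta}n .
\]
Let $x$ and $y$ be the means of $g$ on $\Omega$ and on $Z$. The mean of $f$ on $\Omega$ is $1/(m|\Omega|)$. Since $\beta_1>1$, the right side is at least
\[
\kappa|\Omega|\Big(x-\frac1{m|\Omega|}\Big)^2-|\Omega|x^2+(\kappa'-1)|Z|y^2+\beta_1\frac{|\Omega||Z|}{|\Sigma|}(x-y)^2+\frac{|Z|-\delta}n .
\]
Minimize over $x$ and $y$, and let $\delta\to0$ and then $\e\to0$. With $B=\beta b/(a+b)=m/(\beta+m-1)$, the minimum tends to
\[
\begin{aligned}
a\min_x\big[n(x-X)^2-(1-B)x^2\big]+\frac bn&=\frac bn-naX^2\,\frac{1-B}{m+B}\\
&=\frac bn\Big(1-\frac{n^2X^2(\beta-1)^2}{m^2}\Big).
\end{aligned}
\]
This is positive by \eqref{e:X}, again a contradiction. Hence $u$ is a global minimizer. Its free boundary is the cone over $\{\theta=0\}$, which passes through the vertex.
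\end{proof}

\section{A Minimizer for Large Links}\label{s:large}

Put $\mu=n^2/4$. Note that $\mu-m=(n-2)^2/4>0$. By \eqref{e:split} and Lemma \ref{l:hardy} with $\kappa=n/2$, the function $rf$ is a global minimizer provided
\begin{equation}\label{e:criterion}
V(g)+\mu\|g-f\|^2\geq V(f)\qquad\text{for all }0\leq g\in H^1(\Sigma).
\end{equation}

We first check this for the limiting link $\R^m$. Let $B_R\subset\R^m$ be the ball whose first Dirichlet eigenvalue is $m$. Let $F$ be its positive eigenfunction, with $|\nabla F|=1$ on $\partial B_R$, extended by zero. The following use of the Faber--Krahn inequality is in the spirit of \cite{cl93}.

\begin{lemma}\label{l:flat}
If $0\leq g\in H^1(\R^m)$, then $V(g)\geq V(F)-m\|g-F\|^2$.
\end{lemma}

\begin{proof}
Rellich's identity gives $V(F)=|B_R|=2\|F\|^2$. As $m\geq2$, the case $g=0$ follows. Otherwise let $x=\|g\|/\|F\|$ and $y=|\{g>0\}|/|B_R|$, which we may assume finite. The Faber--Krahn inequality and the arithmetic--geometric mean inequality give
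\[
\frac{V(g)}{\|F\|^2}\geq mx^2y^{-2/m}+2y-mx^2\geq(m+2)x^{\frac{2m}{m+2}}-mx^2 .
\]
The exponent $2m/(m+2)$ is at least $1$, so the power lies above its tangent line at $x=1$. The right side is therefore at least $2-m(x-1)^2$. Finally $|x-1|\,\|F\|\leq\|g-F\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
We work on $(\Sigma,t^2\gamma)$. For large $t$, Lemma \ref{l:extremal} provides a domain $\Omega_t$ and a function $f_t$, positive in $\Omega_t$ and zero elsewhere, with
\begin{equation}\label{e:over}
-\Delta f_t=mf_t\ \text{ in }\Omega_t,\qquad f_t=0,\ \ |\nabla f_t|=1\ \text{ on }\partial\Omega_t .
\end{equation}
In suitable normal coordinates, $(\Omega_t,f_t)\to(B_R,F)$ in $C^{2,\alpha}$. Let $g_t\geq0$ minimize the left side of \eqref{e:criterion} with $f=f_t$. It suffices to prove that $g_t=f_t$ for large $t$.

By truncation, $g_t\leq\frac\mu{\mu-m}\max f_t$. So Proposition \ref{p:local} applies on balls of a fixed small radius, and $g_t$ is uniformly Lipschitz. Let $g$ be a locally uniform subsequential limit on $\R^m$. The integrand is nonnegative outside $\Omega_t$, so lower semicontinuity gives $V(g)+\mu\|g-F\|^2\leq V(F)$. Since $\mu>m$, Lemma \ref{l:flat} forces $g=F$.

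By Proposition \ref{p:local}(ii), $g_t$ eventually vanishes on any given compact annulus outside $\overline B_R$. By minimality it also vanishes beyond that annulus. Hence $g_t-f_t\to0$ uniformly, and $\{g_t>0\}$ lies within distance $o(1)$ of $\Omega_t$.

We finish by sliding, and drop the index $t$. Extend $f|_\Omega$ to a neighborhood of $\overline\Omega$ by
\[
\tilde f=-d+\frac{m-1}{4R}d^2,\qquad d=\operatorname{dist}(\cdot,\Omega).
\]
Then $\tilde f\in C^{1,1}$. The mean curvature of $\partial\Omega$ is close to $(m-1)/R$. Therefore, in an outer collar of fixed width, $\Delta\tilde f<0$ and $|\nabla\tilde f|<1$. In an inner collar of fixed width, $|\nabla f|>1$. In $\{g>0\}$ we have $\Delta g=(\mu-m)g-\mu f$, and so
\begin{equation}\label{e:diff}
\begin{aligned}
\Delta(g-\tilde f)&=(\mu-m)(g-\tilde f)&&\text{in }\{g>0\}\cap\Omega,\\
\Delta(g-\tilde f)&>0&&\text{in }\{g>0\}\setminus\overline\Omega .
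\end{aligned}
\end{equation}

Suppose $g-\tilde f$ has a positive maximum $\sigma$ over $\overline{\{g>0\}}$, attained at $y$. By \eqref{e:diff} and the maximum principle, $g(y)=0$. Then $y$ lies in the outer collar, and $(\tilde f+\sigma)_+$ touches $g$ from above with slope less than $1$. This contradicts Proposition \ref{p:local}(iii). Hence $g\leq f$.

Suppose $f-g$ has a positive maximum $\sigma$, attained at $y\in\Omega$. Again $g(y)=0$ by \eqref{e:diff}. Since $f(y)=\sigma=o(1)$, the point $y$ lies in the inner collar. So $f-\sigma$ touches $g$ from below with slope greater than $1$, a contradiction. Thus $g=f$, and \eqref{e:criterion} holds.
\end{proof}

\appendix

\section{Extremal domains with prescribed eigenvalue}

Small domains satisfying an overdetermined problem like \eqref{e:over} were constructed with prescribed volume by Pacard and Sicbaldi \cite{ps09} and by Delay and Sicbaldi \cite{ds15}. We follow their method, prescribing the eigenvalue instead.

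\begin{lemma}\label{l:extremal}
For all large $t$, problem \eqref{e:over} has a positive solution on $(\Sigma,t^2\gamma)$. In normal coordinates at some point $p_t$, it converges to $(B_R,F)$ in $C^{2,\alpha}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
An orthonormal frame at $p\in\Sigma$ gives normal coordinates in which $t^2\gamma$ has coefficients $\gamma_{ij}(x/t)$. These depend smoothly on $1/t$ and on the frame, and are Euclidean when $1/t=0$. Let $v\in C^{2,\alpha}(S^{m-1})$ be small and orthogonal to the linear functions. Let $(\lambda,\phi)$ be the first Dirichlet eigenpair of $\{|x|<R+v(x/|x|)\}$, with $\phi(0)=F(0)$. Regard $N=|\nabla\phi|^2$ on the boundary as a function on $S^{m-1}$. Let $\Pi$ be the projection onto spherical harmonics of degree at least $2$. We solve
\begin{equation}\label{e:ls}
(\lambda-m,\ \Pi N)=0\quad\text{in }\R\times\Pi C^{1,\alpha}(S^{m-1}).
\end{equation}

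Linearize at $1/t=0$ and $v=0$. The constant $1$ is sent to $(-2m/R,0)$. A spherical harmonic $Y$ of degree $j\geq2$ is sent to $(0,-2\sigma_jY)$, where
\[
\sigma_j=\frac{F_j'(R)}{F_j(R)}+\frac{m-1}R
\]
and $F_j(|x|)Y$ is a regular solution of $(\Delta+m)(F_jY)=0$. We may take $F_1=-F'$, so $\sigma_1=0$. By Sturm comparison, $\sigma_j$ is strictly increasing in $j$. The operator with eigenvalues $\sigma_j$, $j\geq2$, is a Dirichlet-to-Neumann map plus a constant. It is elliptic of order one and has no kernel, so the linearization is an isomorphism.

The implicit function theorem gives a unique small solution $v$ of \eqref{e:ls}. It is $O(1/t)$, together with its derivatives in the frame. By uniqueness, the resulting domain $\Omega_{t,p}$ depends only on $t$ and $p$. On its boundary $N=c+\langle A,\omega\rangle$, where $\omega\in S^{m-1}$, $c\to1$ and $A\in\R^m$.

Choose $p=p_t$ to minimize $|\Omega_{t,p}|$. If $p$ moves with unit velocity $e$ in the metric $t^2\gamma$, the boundary moves with normal velocity $\Xi_e=\langle e,\omega\rangle+o(1)$. The volume is stationary, so $\int\Xi_e=0$. The eigenvalue is constant, so Hadamard's formula gives $\int N\Xi_e=0$. Hence $\int\langle A,\omega\rangle\Xi_e=0$ for every $e$, which forces $A=0$ for large $t$. We take $\Omega_t=\Omega_{t,p_t}$ and $f_t=\phi/\sqrt c$.
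\end{proof}

\end{document}
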